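\documentclass[pre,twocolumn,showpacs]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Limit of validity of the hierarchical structure description
of spatiotemporal chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a spatial pattern can obey the She-Leveque
hierarchical structure (HS) similarity, and what its parameter
$\beta$ measures. The field is taken to be bounded, non-negative and
statistically homogeneous; no cascade or scaling is assumed. If the
two lowest HS relations hold with $\beta<1$ over a range of scales,
the variance of the coarse-grained field can fall across that range
only by a squared logarithm. A tolerance $\eta$ permits in addition a
power law with exponent of order $\eta$, and this order is optimal.
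At large scales, an ergodic field is HS similar with $\beta\ne1$
exactly when it is a dilute mixture of two phases with intensity
ratio $\beta$. We also find all possible large-scale outcomes of the
$\beta$-test. The general HS similarity conjectured by Liu
\textit{et al.} [Phys. Rev. E {\bf 70}, 036215 (2004)] therefore
fails, as a law with $\beta<1$, for spatiotemporal chaos whose
correlations decay algebraically or faster. Homogeneous chaos obeys a
quadratic law instead. We derive this law, together with the limit
$\beta\to1$ for ordered waves and the drop of $\beta$ at coexistence.
\end{abstract}

\pacs{05.45.-a; 82.40.Ck; 47.54.-r; 47.27.-i}

\maketitle

\section{Introduction}

Many extended systems lose their spatial order when they are driven
far from equilibrium \cite{rev93}. Spiral waves in the
Belousov-Zhabotinsky (BZ) reaction and in the complex Ginzburg-Landau
(CGL) equation \cite{cgl02}, for example, break up into
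defect-mediated turbulence, a state with a finite correlation length
\cite{coullet89}. Defect counts and local wave numbers \cite{egolf98}
describe such states well as long as individual structures can be
recognized. For strongly disordered patterns one would like a measure
that uses only the statistics of the field.

A candidate comes from hydrodynamic turbulence. In the hierarchical
structure (HS) model of She and Leveque \cite{she94}, the ratios of
successive moments of a coarse-grained field are linked by one
exponent $\beta$. The link is checked by looking for a straight line
in a certain plot, a procedure known as the $\beta$-test
\cite{she01}. Liu, She, Guo, Li and Ouyang \cite{liu04} applied the
test to the gradient magnitude of BZ images and of solutions of the
CGL and modified FitzHugh-Nagumo (mFN) equations. They reported
\begin{itemize}
\item nearly straight plots in all the regimes examined;
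\item $\beta\approx1$ for most ordered spirals;
\item a drop of $\beta$ where spirals and chaos coexist;
\item values between about $0.6$ and $0.9$ in developed chaos.
\end{itemize}
They conjectured that the similarity emerges in self-organized
nonlinear multi-scale systems in general (see also
Ref.~\cite{she09}). They left open whether this is true and where its
limit of validity lies.

The existing theory concerns multiplicative cascades. Dubrulle
\cite{dubrulle94} and She and Waymire \cite{she95} connected the
hierarchy to log-Poisson statistics. Novikov \cite{novikov94}
examined the constraints that positivity places on the scaling
exponents, and homogeneous log-Poisson cascades were constructed in
Refs.~\cite{barral02,bacry03}. The most complete results that we know
are those of Freeburg \cite{freeburg26}. That work proves that the
hierarchy characterizes the log-Poisson law among independent
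multipliers, obtains sharp stability estimates in the
log-infinitely-divisible class, and treats dependent multipliers and
continuous cascades. All of these studies start from multipliers or
scaling exponents. A pattern with a finite correlation length need
have neither, so they do not decide the conjecture.

Here we use a property that every pattern has: the average over a box
is the mean of the averages over its sub-boxes. For weak
fluctuations, the HS similarity forces the box averages to lie near
two values. A mean of unequal such values falls between them, so
neighboring boxes must almost always agree. Hence the similarity with
$\beta<1$ requires correlations of extremely long range. We make this
argument quantitative in any dimension, for a finite range of scales,
arbitrary prefactors and a finite tolerance. We then calculate what
the $\beta$-test measures in the three kinds of state distinguished
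in Ref.~\cite{liu04}.

Section II fixes the notation and derives the basic inequalities.
Section III gives the limit of validity of the similarity and the
classification at large scales. Section IV treats ordered waves,
homogeneous chaos and their coexistence. Section V discusses the
consequences and the limitations.

\section{The HS description}

Let $G(\mathbf{x})$ be a random field on $\mathbb{R}^d$ whose
statistics are invariant under translations. We normalize its mean
and assume that it is bounded:
\begin{equation}
  \langle G\rangle=1,\qquad 0\le G\le K .
\label{field}
\end{equation}
Below, ``field'' always has this meaning. In Ref.~\cite{liu04}, $d=2$
and $G$ is proportional to $|\nabla f|$, where $f$ is the observed
pattern. A uniformly bounded solution of the CGL or mFN equation has
a bounded $|\nabla f|$ after a transient. This follows from Duhamel's
formula, because the gradient of the heat kernel has an $L^1$ norm of
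order $t^{-1/2}$. A finite set of images also defines a field, if one
extends the images periodically by reflection and picks the image and
the origin at random. Pixel data are read as piecewise constant.

The coarse-grained variable, its moments and the HS functions are
\begin{equation}
  \varepsilon_\ell=\frac1{\ell^d}\int_{[0,\ell]^d}G\,d\mathbf{x},
  \quad S_p=\langle\varepsilon_\ell^p\rangle,
  \quad F_p=\frac{S_{p+1}}{S_p},
\end{equation}
for $p=0,1,2,\dots$. The variance $V(\ell)=S_2-1$ is continuous in
$\ell$. The $\beta$-test plots $X_{p+1}$ against $X_p$, where
\begin{equation}
  X_p(\ell)=\ln\frac{F_{p+1}}{F_p}
  =\ln\frac{S_{p+2}S_p}{S_{p+1}^2}\ge0 .
\label{X}
\end{equation}
In particular $X_0=\ln(1+V)\le V$. The HS similarity, Eq.~(3) of
Ref.~\cite{liu04}, reads $X_{p+1}=\beta X_p+a_p$ with constants $a_p$
independent of $\ell$. We say that the $p$th relation holds with
tolerance $\eta$ on a set of scales if, on that set,
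\begin{equation}
  |X_{p+1}(\ell)-\beta X_p(\ell)-a_p|\le\eta X_0(\ell).
\label{hs}
\end{equation}
The error is measured against the size of the fluctuations at the
same scale, so that all scales are tested equally.

We first interpret the $X_p$ for weak fluctuations. Let $P_\ell$ be
the distribution of $\varepsilon_\ell$. For $V>0$, the probability
measure
\begin{equation}
  \nu_\ell(du)=(u-1)^2P_\ell(du)/V(\ell)
\end{equation}
gives the share of the variance carried by each intensity $u$.
Taylor's formula gives $0\le S_p-1\le\binom p2K^{p-2}V$. Thus
$\ln S_p=S_p-1+O(V^2)$ and
$X_p=\langle\varepsilon_\ell^p(\varepsilon_\ell-1)^2\rangle+O(V^2)$,
so that
\begin{equation}
  \frac{X_p}{X_0}=\int u^p\,\nu_\ell(du)+O(V),
\label{moments}
\end{equation}
with a constant that depends only on $p$ and $K$.

Next we define
\begin{align}
  Q(\ell)&=\langle(\varepsilon_\ell-1)^2
     (\varepsilon_\ell-\beta)^2\rangle
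     =V\!\int(u-\beta)^2d\nu_\ell ,\label{Q}\\
  C(\ell)&=(X_2-\beta X_1)-\beta(X_1-\beta X_0).\label{C}
\end{align}
Detecting a two-point law by a squared quadratic goes back to
Pearson's inequality \cite{pearson16}. Freeburg \cite{freeburg26}
uses the analogue of Eq.~(\ref{C}) for the L\'evy measure of a
cascade. We claim that, for $0\le\beta\le1$ and fluctuations of any
size,
\begin{equation}
  Q\le C+18K^4V^2 .
\label{QC}
\end{equation}
To see this, expand Eq.~(\ref{Q}):
\begin{align*}
  Q={}&(S_4-1)-2(1+\beta)(S_3-1)\\
     &+(1+4\beta+\beta^2)(S_2-1).
\end{align*}
Write $S_j-1=s_j+g(s_j)$, where $s_j=\ln S_j$ and $g(s)=e^s-1-s$. We
have $s_2=X_0$, $s_3=2X_0+X_1$ and $s_4=3X_0+2X_1+X_2$, so the terms
linear in the $s_j$ add up to $C$. Since $s_3\ge2s_2$, we have
$g(s_3)\ge4g(s_2)$, and the terms in $g(s_2)$ and $g(s_3)$ have a
non-positive sum. Finally, the identity
$u^4-4u+3=(u-1)^2(u^2+2u+3)$ gives
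\begin{equation}
  s_4\le S_4-1\le6K^2V ,
\label{S4}
\end{equation}
and so $g(s_4)\le(S_4-1)^2/2\le18K^4V^2$. This proves
Eq.~(\ref{QC}).

The key step connects two scales. For $\beta\ne1$, let $\dist(u)$ be
the distance from $u$ to the set $\{1,\beta\}$, and put
$D(\ell)=\langle\dist(\varepsilon_\ell)^2\rangle^{1/2}$. With
$n=2^d$, every field satisfies
\begin{equation}
  \sqrt{V(\ell)-V(2\ell)}\le\sqrt n\,D(\ell)+\sqrt{n-1}\,D(2\ell).
\label{twoscale}
\end{equation}

To prove it, split a box of side $2\ell$ into $n$ boxes of side
$\ell$, with averages $y_1,\dots,y_n$. Let a bar and $\sd$ denote the
mean and the standard deviation over the index $i$. Each $y_i$ is
distributed as $\varepsilon_\ell$, and $\bar y=\varepsilon_{2\ell}$.
Hence
\begin{equation}
  V(\ell)-V(2\ell)=\langle\sd(y)^2\rangle\ge0 .
\label{anova}
\end{equation}
Write $y_i=z_i+e_i$, where $z_i$ is a nearest point of $\{1,\beta\}$,
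and let $t$ be the fraction of the $z_i$ that equal $\beta$. Then
$\sd(z)=|1-\beta|\sqrt{t(1-t)}$ and
$\dist(\bar z)=|1-\beta|\min(t,1-t)$. Because $t$ is a multiple of
$1/n$, it follows that $\sd(z)\le\sqrt{n-1}\,\dist(\bar z)$. The
triangle and Cauchy-Schwarz inequalities now give
\begin{align*}
  \sd(y)&\le\sqrt{n-1}\,[\dist(\bar y)+|\bar e|]+\sd(e)\\
  &\le\sqrt{n-1}\,\dist(\bar y)
     +\sqrt n\,\bigl(\overline{e^2}\bigr)^{1/2}.
\end{align*}
Taking root mean squares yields Eq.~(\ref{twoscale}).

The larger of $|u-1|$ and $|u-\beta|$ is at least $|1-\beta|/2$, so
$D^2\le4Q/(1-\beta)^2$. We shall mostly use Eq.~(\ref{twoscale}) in
the resulting form
\begin{equation}
\begin{split}
  V(\ell)-V(2\ell)&\le\Lambda\max\{Q(\ell),Q(2\ell)\},\\
  \Lambda&=2^{d+4}/(1-\beta)^2 .
\end{split}
\label{key}
\end{equation}

\section{Analysis of general fluctuation fields}

Our main result bounds the loss of variance across any range of
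scales on which the similarity holds.

\medskip
\noindent\textbf{Result 1.} \textit{Let $0\le\beta<1$ and
$0\le\eta\le1/(8\Lambda)$. Suppose that Eq.~(\ref{hs}) holds for
$p=0,1$, with any constants $a_0,a_1$, at all scales in $[\ell_0,L]$,
where $L\ge2\ell_0$. Put $J=1+\log_2(L/\ell_0)$, and let $V_*$ be the
maximum of $V$ on the last octave $[L/2,L]$. Then}
\begin{equation}
  V_*\ge\frac{(\ell_0/L)^{4\Lambda\eta}}{12\Lambda K^2J}
  \min\Bigl\{V(\ell_0),\frac1{72\Lambda K^4J}\Bigr\}.
\label{main}
\end{equation}

\textit{Proof.} Throughout the range, Eq.~(\ref{hs}) gives
$|C(\ell)-a_1+\beta a_0|\le2\eta V(\ell)$. At the scale $L$,
Eq.~(\ref{S4}) gives $C\le X_2+X_0\le s_4\le6K^2V_*$. Eliminating the
constants, we find
\[
  C(\ell)\le8K^2V_*+2\eta V(\ell).
\]
Insert this in Eqs.~(\ref{QC}) and (\ref{key}), and use
$V(2\ell)\le V(\ell)$. For $\ell_0\le\ell\le L/2$ we obtain
\begin{equation}
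\begin{split}
  V(2\ell)\ge{}&[1-2\Lambda\eta-18\Lambda K^4V(\ell)]\,V(\ell)\\
  &-8\Lambda K^2V_* .
\end{split}
\label{recursion}
\end{equation}

Let $v$ be the minimum in Eq.~(\ref{main}). If $V(L)\ge v$, there is
nothing to prove. Otherwise, by continuity, $V(\ell_1)=v$ for some
$\ell_1$ in the range. Take the integer $m\le J-1$ for which
$L/2<2^m\ell_1\le L$. By Eq.~(\ref{anova}), $V(2^j\ell_1)\le v$ for
all $j\ge0$. At these scales the bracket in Eq.~(\ref{recursion}) is
at least $1-x$, where $x=2\Lambda\eta+1/(4J)\le1/2$. Iterating $m$
times gives
\[
  V_*\ge(1-x)^mv-8\Lambda K^2mV_* .
\]
On $[0,1/2]$ we have $1-x\ge4^{-x}$, so
$(1-x)^m\ge(\ell_0/L)^{4\Lambda\eta}/\sqrt2$. Since
$1+8\Lambda K^2m\le8\Lambda K^2J$ and $8\sqrt2<12$,
Eq.~(\ref{main}) follows. \hfill$\square$
\medskip

Because $V\le K$, Eq.~(\ref{main}) implies
\begin{equation}
  \frac{V_*}{V(\ell_0)}\ge
  \frac{(\ell_0/L)^{4\Lambda\eta}}{864\,\Lambda^2K^7J^2}
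\label{ratio}
\end{equation}
whenever $V(\ell_0)>0$. If the two-point correlation of $G$ decays as
some power of the distance, or faster, then $V=O(\ell^{-\alpha})$ for
some $\alpha>0$. For integrable correlations one can take $\alpha=d$.
Once $4\Lambda\eta<\alpha$, Eq.~(\ref{ratio}) bounds $L/\ell_0$. The
window in which a given $\beta<1$ fits such a state is therefore
finite, however large the system is.

This applies without any unproved hypothesis to a standard model of
spatiotemporal chaos. Consider a lattice of expanding $C^{1+\delta}$
circle maps with a sufficiently weak, smooth, translation-invariant
coupling of finite range. Bricmont and Kupiainen proved that it has a
translation-invariant Sinai-Ruelle-Bowen measure in which the
correlations of local H\"older observables decay exponentially with
distance (Theorem~3 of Ref.~\cite{bk96}). The magnitude of the
finite-difference gradient of a smooth site variable is such an
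observable, and it is bounded. Hence $V=O(\ell^{-d})$, and this
chaotic state does not obey the HS similarity at large scales for any
$\beta<1$.

A single octave suffices for an obstruction if all orders are
required to fall on one straight line. In that case the $a_p$ are
equal. They then vanish, because $F_p$ increases to a finite limit
and so $X_p\to0$ as $p\to\infty$.

\medskip
\noindent\textbf{Result 2.} \textit{Fix $d$, $K$, $\rho<1$ and
$0<\beta_-\le\beta_+<1$. There are an integer $P$ and a tolerance
$\eta>0$ with the following property. No field with $V(\ell)>0$ and
$V(2\ell)\le\rho V(\ell)$ satisfies Eq.~(\ref{hs}) with $a_p=0$ and
$\beta\in[\beta_-,\beta_+]$ for all $p\le P$ at both scales $\ell$
and $2\ell$.}
\medskip

\textit{Proof.} Otherwise there is a sequence of counterexamples with
$P\to\infty$ and $\eta\to0$. Pass to a subsequence along which
$\beta$ converges and the joint law of $(y_1,\dots,y_n)$ on $[0,K]^n$
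converges weakly. At both scales $C\le2\eta V$, so Eqs.~(\ref{QC})
and (\ref{key}) give
\[
  1-\rho\le\Lambda[2\eta+18K^4V(\ell)].
\]
Thus $V(\ell)$ has a positive limit.

In the limit, $X_p=\beta^pX_0$ for all $p$, both for $y_i$ and for
$\bar y$. Summing twice, we get
\[
  \ln\langle y_i^p\rangle=\lambda[\beta^p-1+p(1-\beta)],
  \qquad\lambda=\frac{X_0}{(1-\beta)^2}.
\]
These are the log-Poisson moments \cite{dubrulle94,she95,freeburg26},
and moments determine a bounded distribution. Therefore
$y_i=e^{\lambda(1-\beta)}\beta^{N_i}$, where $N_i$ is Poisson with
mean $\lambda$. In the same way
$\bar y=e^{\lambda'(1-\beta)}\beta^{N'}$, where $N'$ is Poisson with
mean $\lambda'$. Since $\rho<1$, we have $0\le\lambda'<\lambda$. With
probability one,
\[
  \sum_{i=1}^n\beta^{N_i-N'}=c,\qquad
  c=ne^{(\lambda'-\lambda)(1-\beta)} .
\]

For $c>0$, the equation $\sum_i\beta^{k_i}=c$ has only finitely many
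integer solutions. Indeed, its largest term lies in $[c/n,c]$, which
leaves finitely many choices, and we can remove that term and use
induction on $n$. Hence $N_1\le N'+k$ for some fixed integer $k\ge0$.
For every $j\ge1$ this gives
\[
  \frac{e^{-\lambda}\lambda^{j+k}}{(j+k)!}
  \le\Pr(N'\ge j)\le\frac{\lambda'^{\,j}}{j!},
\]
which is false for large $j$ because $\lambda'<\lambda$.
\hfill$\square$
\medskip

The condition $\rho<1$ is necessary. A field that is constant in
space, with a log-Poisson random value, satisfies all the relations
exactly.

We now identify the fields for which the similarity does emerge at
large scales. For the rest of this section we assume that $V(\ell)>0$
for large $\ell$ and that $V(\ell)\to0$. The latter holds for every
spatially ergodic field. Then $X_p\to0$, so Eq.~(\ref{hs}) on an
unbounded range forces $a_p=0$. Asymptotic similarity, with a
tolerance tending to zero, thus means $X_p/X_0\to\beta^p$.

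\medskip
\noindent\textbf{Result 3.} \textit{For $\beta\ge0$ and
$\ell\to\infty$, the following are equivalent:}

\textit{(a) $X_p/X_0\to\beta^p$ for $p=1,2$;}

\textit{(b) $X_p/X_0\to\beta^p$ for all $p$;}

\textit{(c) $\nu_\ell$ converges weakly to the point mass at
$\beta$.}

\noindent\textit{For $\beta\ne1$ they are also equivalent to}

\textit{(d) $D(\ell)^2/V(\ell)\to0$.}

\noindent\textit{In that case the fraction of boxes whose average is
nearer to $\beta$ than to $1$ is asymptotic to $V/(1-\beta)^2$, and
$V(2\ell)/V(\ell)\to1$. More generally, if $V=O(\ell^{-\alpha})$ and
the limits $m_p=\lim X_p/X_0$ exist for $p=1,2$, then}
\begin{equation}
  m_2-m_1^2\ge2^{-d-4}(1-2^{-\alpha})(1-m_1)^2 .
\label{tradeoff}
\end{equation}

\textit{Proof.} By Eq.~(\ref{moments}), (a) gives
$\int(u-\beta)^2d\nu_\ell\to0$, that is, $Q/V\to0$. Since all the
$\nu_\ell$ live on $[0,K]$, this is equivalent to (c).
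Equation~(\ref{moments}) also shows that (c) implies (b), which
contains (a). For $\beta\ne1$, the bounds
\[
  \tfrac14(1-\beta)^2D^2\le Q\le\max(K,\beta)^2D^2
\]
show that (c) and (d) are equivalent. If $\phi$ is the stated
fraction of boxes, the triangle inequality gives
$\bigl|\sqrt V-|1-\beta|\sqrt\phi\bigr|\le D$, which yields its
asymptotic value. Equation~(\ref{key}) yields
$V(2\ell)/V(\ell)\to1$.

For the last statement, Eq.~(\ref{moments}) gives $m_2\ge m_1^2$, so
we may assume $m_1\ne1$. With $\beta=m_1$ we have $Q/V\to m_2-m_1^2$.
By Eq.~(\ref{key}),
\[
  1-V(2\ell)/V(\ell)\le\Lambda(m_2-m_1^2)+o(1).
\]
The decay of $V$ forces $\liminf V(2\ell)/V(\ell)\le2^{-\alpha}$, and
Eq.~(\ref{tradeoff}) follows. \hfill$\square$
\medskip

Condition (d) gives $\beta$ a direct meaning. Apart from a vanishing
share of the variance, the coarse-grained pattern consists of a
background of intensity $1$ and rare domains of intensity $\beta$.
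The limit $V(2\ell)/V(\ell)\to1$ says that, at every large $\ell$,
the variance comes from domains much larger than $\ell$.
Equation~(\ref{tradeoff}) bounds the departure from the similarity
when correlations decay faster than this. It remains to show that
such patterns exist, and to find what else can occur.

\medskip
\noindent\textbf{Result 4.} \textit{In any dimension, a sequence
$m_p$ arises as $\lim_{\ell\to\infty}X_p/X_0$ if and only if
$m_p=\int u^p\,d\nu$ for a probability measure $\nu$ with compact
support in $[0,\infty)$. Each such sequence is realized by an
isotropic, mixing field $G=|\nabla f|$ with $f$ bounded and
Lipschitz.}
\medskip

\textit{Proof.} Necessity follows from Eq.~(\ref{moments}) by taking
a weak limit point of the $\nu_\ell$. For sufficiency we cover space
with overlapping balls, in a variant of Matheron's dead leaves model
\cite{leaves}. We include a parameter $0\le\alpha<1/c_d$, where
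$c_d=2+d^{3/2}$. Only $\alpha=0$ is needed here; positive $\alpha$ is
used after the proof.

First we choose the intensities. For $s\ge e^8$, put $v(s)=1/\ln s$
and $h=v^{1/3}\le1/2$. Obtain $\nu^h$ from $\nu$ by moving the mass
in $(1-h,1+h)$ to the point $1+h$. Let $Z_s$ have the distribution
$v\,\nu^h(du)/(u-1)^2$ away from $u=1$. This has mass at most $h$,
and we put the remaining mass at $1$. Then
$|\langle Z_s\rangle-1|\le h^2$. The variable
$U_s=Z_s/\langle Z_s\rangle$ has mean one, is bounded uniformly in
$s$, and differs from $Z_s$ by $O(h^2)=o(\sqrt v)$. Hence, for every
continuous function $H$, as $s\to\infty$,
\begin{equation}
  \langle(U_s-1)^2H(U_s)\rangle
  =v(s)\Bigl[\int H\,d\nu+o(1)\Bigr].
\label{marks}
\end{equation}

Next take a Poisson process of balls, with centers $\mathbf{z}$ and
diameters $s\ge e^8$, of intensity
$d\mathbf{z}\,\tau(s)\,ds/\omega_s$. Here $\omega_s\le s^d$ is the
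volume of a ball and $\tau(s)=s^{-1-\alpha}(\ln s)^{-2}$. Since
$\tau$ is integrable, a bounded set meets finitely many balls. Mark
each ball with an independent copy of $U_s$. Let $G(\mathbf{x})$ be
the mark of the largest ball containing $\mathbf{x}$, and let $G=1$
outside all balls. This field is bounded and isotropic and has mean
one. It is mixing because it is a translation-covariant function of a
Poisson process.

Let $R(\mathbf{x})$ be the distance to the union of the bounding
spheres, and put $f=G\min_{k\in\mathbb{Z}}|R-k|$. This function is
bounded and Lipschitz, because it vanishes wherever $G$ jumps. Almost
everywhere, $|\nabla f|=G$.

Put $T(\ell)=\int_\ell^\infty\tau v\,ds$. L'H\^opital's rule gives
$\ell\,\tau(\ell)v(\ell)/T\to\alpha$ and, since $\alpha<1/2$,
\begin{equation}
\begin{split}
  \int_{e^8}^\ell\frac s\ell\,\tau v\,ds&\le[2\alpha+o(1)]\,T,\\
  \int_\ell^\infty\frac\ell s\,\tau v\,ds&\le[\alpha+o(1)]\,T .
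\end{split}
\label{tails}
\end{equation}
Given the positions and sizes of the balls,
$\varepsilon_\ell-1=\sum_iw_i(U_i-1)$, where $U_i$ is the mark of
ball $i$ and $w_i$ is the fraction of the box on which that ball is
the largest. The terms are independent and centered. Each $w_i$ is at
most the fraction of the box that the ball covers. The latter is at
most $\min(1,s/\ell)$, and its integral over $\mathbf{z}$ is
$\omega_s$. Therefore
\begin{equation}
\begin{split}
  V&\le\int\tau(s)\Var(U_s)\min(1,s/\ell)\,ds\\
   &\le[1+2\alpha+o(1)]\,T .
\end{split}
\label{upper}
\end{equation}

For a lower bound, note that a ball contains the box if their centers
are within $(s-\sqrt d\,\ell)/2$ of each other. The expected number
of such balls with diameter in $ds$ is at least
$(1-d^{3/2}\ell/s)\,\tau\,ds$. Given one of them, the other balls
form the original Poisson process. The probability that another ball
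of diameter above $\ell$ meets the box is then at most
$(1+\sqrt d)^d\int_\ell^\infty\tau\,ds=o(1)$. If none does,
$\varepsilon_\ell$ equals the mark of the given ball, and these
events are disjoint for different balls. For continuous $H\ge0$,
Eqs.~(\ref{marks}) and (\ref{tails}) thus give
\begin{equation}
  V\!\int H\,d\nu_\ell\ge
  T\Bigl[(1-d^{3/2}\alpha)\int H\,d\nu-o(1)\Bigr].
\label{lower}
\end{equation}

By Eqs.~(\ref{upper}) and (\ref{lower}), $V$ is positive for large
$\ell$ and tends to zero, and every weak limit point $\nu'$ of the
$\nu_\ell$ satisfies
\begin{equation}
  \nu'\ge(1-c_d\alpha)\,\nu .
\label{dominate}
\end{equation}
For $\alpha=0$ this means $\nu'=\nu$, and Eq.~(\ref{moments})
completes the proof. \hfill$\square$
\medskip

Every $\beta\ge0$ thus occurs asymptotically. The HS outcomes are,
however, only the point masses among all possible $\nu$. Any other
$\nu$ gives a multi-scale pattern that fails the test for every
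$\beta$.

The construction also shows that the exponent in Eq.~(\ref{main}) has
the right order. Let $\nu$ be the point mass at some $\beta<1$, and
let $\alpha>0$ be small. Then $G\le2$, and Eq.~(\ref{dominate}) gives
$|\int u^p(u-\beta)\,d\nu'|\le4c_d\alpha$ for $p=0,1$. The two lowest
relations therefore hold at all large scales with tolerance
$\eta=5c_d\alpha$. On the other hand, Eq.~(\ref{upper}) gives
$V=O(\ell^{-\eta/(5c_d)})$. The exponent $4\Lambda\eta$ cannot be
replaced by one that is $o(\eta)$.

\section{Analysis of spirals and spiral turbulence}

We now calculate the outcome of the $\beta$-test for idealized forms
of the states studied in Ref.~\cite{liu04}. As there need not be a
single $\beta$, we use the effective values
$\beta_p(\ell)=X_{p+1}/X_p$, defined when $V(\ell)>0$.

These values are limited by the contrast of the pattern. If
$0<\varepsilon_-\le\varepsilon_\ell\le\varepsilon_+$, then for all
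$p$
\begin{equation}
  \varepsilon_-/\varepsilon_+\le\beta_p\le
  \varepsilon_+/\varepsilon_- .
\label{contrast}
\end{equation}
To see this, let $\psi(q)=\ln\langle\varepsilon_\ell^q\rangle$. Its
second and third derivatives are the variance and the third central
moment of $\ln\varepsilon_\ell$ under the weight
$\varepsilon_\ell^q$. Hence
$|\psi'''|\le\psi''\ln(\varepsilon_+/\varepsilon_-)$, a type of bound
familiar in statistics \cite{bach10}. Integrating, we find that
$\psi''(q+1)/\psi''(q)$ lies between the limits in
Eq.~(\ref{contrast}). So does $\beta_p$, because
$X_p=\int_0^1\!\int_0^1\psi''(p+s+t)\,ds\,dt$.

(a) \textit{Ordered waves.} Far from its core, a rigidly rotating
spiral is locally a plane wave. Let $G$ be a plane wave of wavelength
$w$ and arbitrary profile, with a uniform random phase and any
distribution of directions. Along some coordinate axis its period is
at most $\sqrt d\,w$. Counting whole periods along that axis gives
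$|\varepsilon_\ell-1|\le\sqrt d\,w/\ell$. For $\ell>\sqrt d\,w$,
Eq.~(\ref{contrast}) becomes
\begin{equation}
  |\ln\beta_p|\le\ln\frac{\ell+\sqrt d\,w}{\ell-\sqrt d\,w}.
\end{equation}
Thus $\beta_p=1+O(w/\ell)$, uniformly in the order $p$.

(b) \textit{Homogeneous chaos.} Suppose that the connected
correlation functions of $G$ of all orders $j\ge2$ are absolutely
integrable when one point is held fixed. Let $\chi_j$ be their
integrals, and assume $\chi_2>0$. On a lattice, take sums and integer
$\ell$. By dominated convergence, the cumulants of $\varepsilon_\ell$
are $\kappa_j=\ell^{-d(j-1)}[\chi_j+o(1)]$. At fixed $p$, the
expansion of moments in cumulants gives
\[
  S_p=1+\tbinom p2\kappa_2+\tbinom p3\kappa_3
      +3\tbinom p4\kappa_2^2+O(\ell^{-3d}).
\]
We take the logarithm, using
$3\binom p4-\frac12\binom p2^2=-3\binom p3-\frac12\binom p2$, and
then the second difference in $p$. The result is
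\begin{equation}
  X_p=\kappa_2-\tfrac12\kappa_2^2+p(\kappa_3-3\kappa_2^2)
      +O(\ell^{-3d}).
\end{equation}
At this accuracy $X_{p+1}-X_p$ does not depend on $p$. As
$\ell\to\infty$, the points for all fixed orders therefore collapse
onto one parabola,
\begin{equation}
  X_{p+1}=X_p-bX_p^2+o(X_p^2),\qquad
  b=3-\frac{\chi_3}{\chi_2^2}.
\label{parabola}
\end{equation}
Equivalently, $\beta_p=1-b\chi_2\ell^{-d}+o(\ell^{-d})$. The number
$b/3$ is known in statistics as the power that removes the leading
skewness of a positive variable \cite{jensen72}.

Equation~(\ref{parabola}) shows how a convincing straight line can
arise without the HS similarity. On an interval $0\le X\le X_m$, the
parabola $X-bX^2$ stays within $|b|X_m^2/8$ of a line of slope
$\beta=1-bX_m$. This deviation is a fraction $|1-\beta|/8$ of the
plotted range, or about one percent when $\beta=0.9$. The fitted
slope depends on the smallest box used. The quantity that belongs to
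the state itself is $b$.

(c) \textit{Coexistence.} Let two states occupy the area fractions
$\phi$ and $1-\phi$, where $0<\phi<1$, in domains much larger than
the boxes. The statistics are then a mixture of the two. Suppose that
in each state the box averages converge to the mean, as they do in
(a) and (b). Let the mean of the first state be $r$ times that of the
second, with $0<r<1$. As $\ell\to\infty$,
\[
  S_p\to\frac{1-\phi+\phi r^p}{(1-\phi+\phi r)^p},
\]
and Eq.~(\ref{X}) gives
\begin{equation}
  X_p\to\ln\left[1+
  \frac{\phi(1-\phi)(1-r)^2r^p}{(1-\phi+\phi r^{p+1})^2}\right].
\label{mixture}
\end{equation}
In this limit, $X_{p+1}<X_p$ is equivalent to
$\sqrt r\,(1-\phi+\phi r^{p+1})<1-\phi+\phi r^{p+2}$. After
rearranging and dividing by $1-\sqrt r$, we obtain
\begin{equation}
  \beta_p<1\quad\Longleftrightarrow\quad
  \phi\,r^{p+3/2}<1-\phi .
\label{dip}
\end{equation}
This holds at all orders if the weaker phase fills at most half of
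the area, and at high enough orders for every $\phi$. By
Eq.~(\ref{mixture}), $\beta_p$ tends to the contrast $r$ as
$p\to\infty$ or $\phi\to0$. At fixed $p$ it tends to $1/r$ as
$\phi\to1$, so both bounds in Eq.~(\ref{contrast}) are sharp.

Together, (a)--(c) give the sequence seen in the CGL transitions of
Ref.~\cite{liu04}. The large-scale value is one in the ordered state,
drops below one in the coexistence range (\ref{dip}), and returns to
one in homogeneous chaos. They also show two exceptions to the rule
that heterogeneity lowers $\beta$. A small admixture of the more
intense phase raises the low-order values above one. If the two
phases have equal mean gradients, the limit in Eq.~(\ref{mixture})
vanishes and this mechanism is absent.

\section{Summary and discussion}

We have determined the limit of validity of the HS description from
the additivity of box averages, without a cascade model. A value
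$\beta<1$ can persist over many scales only if the variance decays
logarithmically, up to a power set by the tolerance. Cascades are not
excluded, since their $X_0$ falls only linearly in $\ln\ell$. States
with a finite correlation length are excluded. In this precise sense
the conjecture of Ref.~\cite{liu04} is false for spatiotemporal
chaos. For ergodic fields the large-scale classification is complete:
the possible outcomes are all the moment sequences of Result~4, and
the similarity with $\beta\ne1$ singles out dilute two-phase mixtures
of contrast $\beta$.

The use of $\beta$ as a signal of coexistence survives, and it now
has a derivation. The theory also suggests a check on data. One
repeats the $\beta$-test while increasing the smallest box size
$\ell$. In homogeneous chaos, $1-\beta_p$ should vanish as
$\ell^{-d}$ while $(1-\beta_p)/X_0$ settles at $b$. At coexistence,
$\beta_p$ should instead level off at the value given by
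Eq.~(\ref{mixture}), until $\ell$ approaches the domain size.

Several limitations remain. We have analyzed no experimental or
numerical data, and we do not claim to reproduce the individual
values in Ref.~\cite{liu04}, which may involve boxes too small for
the expansions of Sec.~IV. The decay of correlations is a theorem for
weakly coupled maps, but it is an assumption for the BZ, CGL and mFN
systems. The constants in Result~1 are far from optimal, so data are
better compared directly with Eq.~(\ref{twoscale}), and the constants
in Result~2 are not explicit. Finally, the bounds weaken as $K$ grows
and concern box averages rather than increments. They therefore do
not decide the validity of the She-Leveque model for hydrodynamic
turbulence at high Reynolds number.

\end{document}
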